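# A short proof of Fuchs's theorem on transforms of polarized curves at a pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs determined the limiting behaviour of all Darboux and Calapso transforms of a curve in the conformal $n$-sphere whose polarization has a pole of first or second order. We give a short, self-contained proof of the whole classification. All non-oscillatory cases follow together from one scalar differential inequality and a Riccati equation. The oscillatory case, including the exceptional rotating Darboux transforms, follows from one application of Gronwall's inequality. The proof also shows that the convergent Calapso transforms have finite length, and it gives the exact winding rate of the exceptional Darboux transforms.

## 1. Introduction

### The theorem

Let $(\cdot,\cdot)$ be the inner product of Minkowski space $\mathbb R^{n+1,1}$, and put $(e\wedge f)y=(e,y)f-(f,y)e$. The conformal sphere $S^n$ is the set of null lines $[y]$. Distances and lengths refer to any Riemannian metric on $S^n$; by compactness the choice does not matter.

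Let $[c]:(-\varepsilon,b)\to S^n$ be a smooth immersion, with the null lift $c$ scaled so that $(c',c')=1$. Let $Q=q(t)\,dt^2$ be a smooth, nowhere zero quadratic differential on $(0,b)$ with a *pole of order* $j\in\{1,2\}$ at $0$. This means that $t^jq(t)$ extends smoothly across $0$ with a nonzero value there.

Fix $p\in(0,b)$ and a real number $\lambda\ne0$. Define Lorentz transformations $\Gamma(t)$, $0<t<b$, by
$$\Gamma'=\lambda q\,\Gamma\,(c\wedge c'),\qquad \Gamma(p)=\mathrm{id},$$
and put
$$x=\Gamma c,\qquad y=\Gamma^{-1}y_p\quad (y_p\in\mathbb R^{n+1,1}).$$
The curve $[x]$ is the *Calapso transform* normalized at $p$. For null $y_p\ne0$, the curve $[y]$ is the *Darboux transform* with initial point $[y_p]$. These transforms of curves were introduced in [2], and we use the conventions of [4]. (For $\lambda=0$ the Calapso transform is $[c]$ itself.)

The behaviour at the pole is governed by
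$$\mu=\lim_{t\to0}t^2\lambda q(t).$$
For a simple pole, $\mu=0$. For a double pole normalized as in [4] to $Q=dt^2/t^2$, we have $\mu=\lambda$.

Let $K$ be the curvature circle of $[c]$ at $0$, that is, the set of null lines in the span of $c(0),c'(0),c''(0)$. An *angular coordinate* is a smooth map from a neighbourhood of $K$ to $\mathbb R/2\pi\mathbb Z$ that restricts to a diffeomorphism on $K$.

**Theorem.** *The following hold as $t\to0^+$.*

**A.** *Suppose $\mu\le\frac12$. This includes every simple pole.*

1. *The Calapso transform has finite length on $(0,p]$, and hence converges.*
2. *Every Darboux transform converges to $[c(0)]$.*

**B.** *Suppose $\mu>\frac12$, and put $\omega=\sqrt{2\mu-1}$.*

1. *There are orthonormal vectors $E_0,E_1,E_2$, with $E_0$ timelike, such that*
$$\frac{\omega}{t}\,x(t)=E_0-\cos(\omega\log t)\,E_1-\sin(\omega\log t)\,E_2+O(t).$$
*Thus $[x]$ is asymptotic to a circular motion whose speed tends to infinity. Its limit set is the circle $L$ of null lines in the span of $E_0,E_1,E_2$.*
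2. *If $[y_p]\notin L$, the Darboux transform $[y]$ converges to $[c(0)]$.*
3. *If $[y_p]\in L$, then $[y]$ approaches $K$ and rotates along it with frequency tending to infinity. Precisely, $\operatorname{dist}([y(t)],K)=O(t)$, and a continuous real lift $\varphi(t)$ of any angular coordinate of $[y(t)]$ satisfies*
$$\varphi(t)=\pm\omega\log t+O(1).$$
*Moreover, $\pm\varphi'(t)\asymp t^{-2}$ at the times when $[y(t)]$ lies outside any fixed neighbourhood of $[c(0)]$.*

### Previous work

The classification is due to Fuchs [4, Theorems 4.1, 4.2, 5.2, 5.3, 5.4 and 5.7]. See also his thesis [5] and the extension to surfaces [6]. I know of no proof other than his.

Fuchs first develops an asymptotic theory for primitives of Lie algebra valued $1$-forms with a simple pole. It distinguishes spacelike, degenerate and Minkowski residues, takes limits in the projective space of endomorphisms, and uses an argument based on ideas of Levinson for Minkowski residues. He reduces double poles to this theory by a singular gauge transformation. The exceptional transforms in B3 then need a separate three-step analysis.

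### What is new

The main contribution is the proof.

- **Part A needs no asymptotic integration.** Simple poles, double poles with $\mu<\frac12$, and the critical case $\mu=\frac12$ are treated together through inequality (6). We never find the asymptotics of $\Gamma$, and no initial point needs special treatment.
- **Part B3 is read off from the expansion that gives B1.** The approach to $K$ and the rotation come from the same formula, (10).

The finite length in A1, the $O(t)$ errors, and the winding law in B3 sharpen the statements in [4]. Beyond calculus and the existence theorem for linear differential equations, the only tool is Gronwall's inequality.

Several ingredients are borrowed. The frame in Section 2 and the rescaling in Section 4 are those of [4, §5.1]. Removing the rotation in Section 4 is a coordinate form of Fuchs's factorization for spacelike residues. That Darboux transforms satisfy a Riccati equation is standard [2]. The idea behind A1, controlling a curve by Sturm comparison for its Schwarzian derivative, goes back to Nehari [7]. Chuaqui and Gevirtz [3] developed it for curves in $\mathbb R^n$, using the Schwarzian of Ahlfors [1]. No result of these papers is assumed below.

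## 2. Coordinates

Put $k=\frac12(c'',c'')$ and $\bar c=c''+kc$. Since $(c,c')=(c',c'')=0$ and $(c,c'')=-1$, the vector $\bar c$ is null and orthogonal to $c'$, and $(c,\bar c)=-1$.

The orthogonal complement of $c,c',\bar c$ is positive definite. Choose a parallel orthonormal frame $N_1,\dots,N_{n-1}$ of it, so that $(N_i',N_l)=0$, and put $\kappa_i=(\bar c',N_i)$. Differentiating the inner products of the frame vectors gives
$$c''=\bar c-kc,\qquad \bar c'=-kc'+\sum\kappa_iN_i,\qquad N_i'=\kappa_ic .$$
The frame, $k$ and $\kappa=(\kappa_i)$ are smooth across $t=0$.

For arbitrary $y_p$, define
$$u=(y,c)=(y_p,x),\qquad v=(y,c'),\qquad w=(y,\bar c),\qquad z_i=(y,N_i).$$
Then $y=-wc+vc'-u\bar c+\sum z_iN_i$, so
$$v^2+|z|^2-2uw=(y,y)=(y_p,y_p).\tag{1}$$
Put $P=k+\lambda q$. The equation $y'=-\lambda q(c\wedge c')y=\lambda q\,(vc-uc')$ becomes
$$u'=v,\qquad v'=w-Pu,\qquad w'=-Pv+\kappa\cdot z,\qquad z'=u\kappa.\tag{2}$$
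The pole enters only through the scalar function $P$, which satisfies
$$t^2P=\mu+O(t),\qquad t^jP\to a\ \text{ for some } a\neq0.$$

Now let $y_p\ne0$ be null. Where $u\ne0$, put
$$m=(r,\eta)=(v/u,\;z/u)\in\mathbb R\times\mathbb R^{n-1}.$$
By (1), $|m|^2=2w/u$. Hence (2) gives the Riccati system
$$r'=\tfrac12\big(|\eta|^2-r^2\big)-P,\qquad \eta'=\kappa-r\eta.\tag{3}$$
Where $u=0$, equation (1) forces $v=0$ and $z=0$, so $[y]=[c]$. There we put $m=\infty$.

In both cases $[y(t)]=\Phi_t(m(t))$, where $\Phi_t:\mathbb R^n\cup\{\infty\}\to S^n$ is the inverse stereographic projection
$$\Phi_t(r,\eta)=\Big[\bar c-rc'-\sum\eta_iN_i+\tfrac12(r^2+|\eta|^2)\,c\Big],\qquad\Phi_t(\infty)=[c].$$
The frames at $t$ and at $0$ differ by a Lorentz transformation $\mathrm{id}+O(t)$. Therefore
$$\operatorname{dist}\big([y(t)],\,\Phi_0(m(t))\big)=O(t).\tag{4}$$
In particular, **$[y]\to[c(0)]$ if and only if $m\to\infty$.** Note also that $\Phi_0$ maps the axis $\{\eta=0\}\cup\{\infty\}$ onto $K$.

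## 3. Proof of Part A

### The inequality

Let $\mu\le\frac12$, and put $\rho=\dfrac j{2t}-C$. Then
$$\rho'+\tfrac12\rho^2+P=\frac{\mu-j/2+j^2/8}{t^2}+\frac{O(1)-jC/2}{t}+\frac{C^2}2,$$
where the $O(1)$ term does not depend on $C$. The first numerator is $-\frac38$ for $j=1$, and $\mu-\frac12\le0$ for $j=2$. So we can fix $C>0$ large, and then $T>0$ small, such that
$$\rho'+\tfrac12\rho^2+P\le0\quad\text{on }(0,T].\tag{5}$$

Let $y_p\neq0$ be null or timelike. By (1), $uw\ge0$, and $u$ and $w$ never vanish together. Replacing $y_p$ by $-y_p$ if necessary, we therefore have $u,w\ge0$ throughout. Define
$$h=v-\rho u .$$
By (2) and (5), on $(0,T]$,
$$h'=w-\rho v-(P+\rho')u\;\ge\; w-\rho v+\tfrac12\rho^2u .$$
By (1), $2u$ times the right side equals $h^2+|z|^2-(y_p,y_p)$. Thus
$$\boxed{\;h'\ge\frac{h^2-(y_p,y_p)}{2u}\;}\qquad\text{where }u>0.\tag{6}$$
Where $u=0$ we have $v=0$, so $h=0$ and $h'=w\ge0$. In particular, $h$ is nondecreasing on $(0,T]$.

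### Proof of A1

Take $(y_p,y_p)=-1$. Then $u>0$ by (1). The lift $x/u$ lies in
$$\{\sigma:(\sigma,\sigma)=0,\ (\sigma,y_p)=1\},$$
which is a round model of $S^n$. Since $(c\wedge c')c=0$, we have $x'=\Gamma c'$, so $(x',x')=1$. As $x$ is null, the speed of $x/u$ is $1/u$. By (6),
$$\int_0^T\frac{dt}{u}\le\int_0^T\frac{2h'}{1+h^2}\,dt\le2\pi .\qquad\blacksquare$$

### Proof of A2

Take $y_p$ null, and suppose that $m\not\to\infty$. Then there are $M$ and times $t_\nu\downarrow0$ with $|m(t_\nu)|<M$.

Since $\rho\to+\infty$, the function $h=u(r-\rho)$ is negative at $t_\nu$ for large $\nu$. Being nondecreasing, $h$ is negative for all small $t$. As $h$ vanishes wherever $u$ does, for all small $t$ we have $u>0$, the system (3) holds, and
$$r<\rho<\frac j{2t}.\tag{7}$$

*Case $a<0$.* For small $t$, (3) gives $r'\ge|P|/2>0$ whenever $|r|\le M$. So $r$ can cross the levels $\pm M$ only upwards. Since $|r(t_\nu)|<M$ for every $\nu$, it follows that $|r|<M$ on $[t_{\nu+1},t_\nu]$ for all large $\nu$. Hence $r'\ge|P|/2$ for all small $t$.

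*Case $a>0$.* By (3),
$$(t^{j/2}\eta)'=\Big(\frac j{2t}-r\Big)\,t^{j/2}\eta+t^{j/2}\kappa .$$
The coefficient in parentheses is positive by (7). Integrating backwards from $t_\nu$, for large $\nu$, therefore gives
$$t^{j/2}|\eta(t)|\le t_\nu^{j/2}M+\int_0^{t_\nu}s^{j/2}|\kappa(s)|\,ds\qquad(0<t\le t_\nu).$$
The right side tends to $0$ as $\nu\to\infty$. So $|\eta|^2=o(t^{-j})=o(P)$, and (3) gives $r'\le-P/2$ for all small $t$.

Since $|P|$ is not integrable at $0$, in both cases $|r|\to\infty$. This contradicts $|r(t_\nu)|<M$. $\blacksquare$

## 4. Proof of Part B

Let $\omega^2=2\mu-1>0$, and let $y_p$ be arbitrary. In terms of $U=u/t$ and $W=tw$, the system (2) reads
$$tU'=v-U,\qquad tv'=W-t^2P\,U,\qquad tW'=W-t^2P\,v+t^2\kappa\cdot z,\qquad z'=tU\kappa .$$
Replace $(U,v,W)$ by $(\alpha,\xi)\in\mathbb R\times\mathbb C$ through the constant invertible substitution
$$\omega\alpha=W-v+\mu U,\qquad \xi=\alpha-\omega U+i(v-U).\tag{8}$$
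Expanding gives $|\xi|^2-\alpha^2=v^2-2UW$.

Put $Y=(\alpha,\;t^{-i\omega}\xi,\;z)$, and let $|Y|$ be its Euclidean norm. Using $t^2P=\mu+O(t)$, we find
$$\begin{aligned}
t\omega\alpha'&=(W-\mu v)-(W-\mu U)+\mu(v-U)+O(t|Y|)=O(t|Y|),\\
t\xi'&=-\omega(v-U)+i\big(W-v+(1-\mu)U\big)+O(t|Y|)=i\omega\xi+O(t|Y|).
\end{aligned}$$
Hence $Y'=O(|Y|)$. By Gronwall's inequality $Y$ is bounded near $0$. Then so is $Y'$, and $Y$ has a limit:
$$Y(t)=(\alpha_0,\xi_0,z_0)+O(t).\tag{9}$$

The limit depends linearly on $y_p$, and by (1),
$$(y_p,y_p)=-\alpha_0^2+|\xi_0|^2+|z_0|^2 .$$
So $\alpha_0$, $\operatorname{Re}\xi_0$, $-\operatorname{Im}\xi_0$ and the components of $z_0$ are the inner products of $y_p$ with the vectors of a fixed orthonormal basis $E_0,E_1,\dots,E_{n+1}$, where $E_0$ is timelike.

### Proof of B1

By (8) and (9), for every $y_p$,
$$\begin{aligned}
\Big(y_p,\frac\omega t x\Big)=\omega U=\alpha-\operatorname{Re}\xi
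&=\alpha_0-\operatorname{Re}(\xi_0t^{i\omega})+O(t)\\
&=\big(y_p,\;E_0-\cos(\omega\log t)E_1-\sin(\omega\log t)E_2\big)+O(t).
\end{aligned}$$
Letting $y_p$ run through a basis gives the stated expansion. Its main term traverses $L$ with angular speed $\omega/t$. $\blacksquare$

From now on $y_p\ne0$ is null. Note that $u=O(t)$, and that $[y_p]\in L$ if and only if $z_0=0$.

### Proof of B2

Here $z\to z_0\ne0$ and $u\to0$, so $m\to\infty$. $\blacksquare$

### Proof of B3

Here $z_0=0$, so $z'=u\kappa=O(t)$ gives $z=O(t^2)$. Also $|\xi_0|=|\alpha_0|\neq0$. Scale $y_p$ so that $\alpha_0=\omega$, and put $\theta=\omega\log t+\arg\xi_0$. Then (8) and (9) give
$$U=1-\cos\theta+O(t),\qquad v=U+\omega\sin\theta+O(t),\qquad W=\omega^2+v-\mu U+O(t).\tag{10}$$

Fix $\delta\in(0,\pi)$ so small that $\omega\cot(\delta/2)>2$, and that $W\ge\omega^2/2$ whenever $t$ is small and $\theta$ is within $\delta$ of $2\pi\mathbb Z$. The small values of $t$ split into alternating intervals of two kinds.

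- **Rests,** where $\theta\in[-\delta,\delta]$ modulo $2\pi$. Here either $m=\infty$ or $|m|^2=2W/(t^2U)$, so $1/|m|=O(t)$. By (4), $[y]$ stays within $O(t)$ of $[c(0)]$.

- **Laps,** where $\theta\in[\delta,2\pi-\delta]$ modulo $2\pi$. Here $U$ is bounded away from $0$, so
$$\eta=\frac z{tU}=O(t),\qquad tr=\frac vU=1+\omega\cot\frac\theta2+O(t).$$
Also $r'<0$ by (3). As $t$ increases through a lap, $r$ therefore decreases from above $1/t$ to below $-1/t$. So the point $\Phi_0(r,0)$ runs once along $K$, always in the same direction, omitting only an arc of length $O(t)$ around $[c(0)]$. By (4), $[y]$ stays within $O(t)$ of this point.

This proves $\operatorname{dist}([y],K)=O(t)$. It also shows that $\varphi$ varies by $O(t)$ on a rest. On a lap, $\varphi$ is within $O(t)$ of a monotone function and changes by $\pm2\pi+O(t)$, with the same sign for all laps. Successive laps and rests approach $0$ geometrically, so the errors are summable. Hence
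$$\varphi=\pm\theta+O(1)=\pm\omega\log t+O(1).$$

Finally, consider the small times at which $[y]$ lies outside a fixed neighbourhood of $[c(0)]$. At these times $m$ is bounded, by (4). So they belong to laps, $\eta=O(t)$, and (3) gives $r'=-P+O(1)$ and $\eta'=O(1)$.

Let $F(t,r,\eta)$ be the angular coordinate of $\Phi_t(r,\eta)$. By the chain rule,
$$\varphi'=-P\,\partial_rF+O(1).$$
The derivative $\partial_rF(0,r,0)$ never vanishes. Its sign is $\mp$, because $r$ decreases during laps. Since $r$ is bounded, $(t,\eta)\to0$ and $P\sim\mu t^{-2}$, we obtain $\pm\varphi'\asymp t^{-2}$. $\blacksquare$

## 5. Remarks

**Comparison with the statements in [4].** Theorem 5.4 of [4] writes the circular motion using a limiting Lorentz transformation. Up to a fixed change of basis, that transformation is the inverse of our map $y_p\mapsto(\alpha_0,\xi_0,z_0)$, and the motion is the one in B1.

In the proof of Theorem 5.7 of [4], rotation with frequency tending to infinity means that $\varphi\to\pm\infty$, and that $\varphi'\to\pm\infty$ at the times when $[y]$ is near $[\bar c(0)]$. Both statements are contained in B3.

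Some restriction on the times is necessary. If $[c]$ is a circle, then $\kappa=0$, so an exceptional transform has $z\equiv0$ and $|\xi|=\alpha$. Then $u=v=0$, and hence $y'=0$, each time $\arg\xi$ passes through $2\pi\mathbb Z$.

**Poles of higher order.** If $\lambda q<0$, both conclusions of Part A hold for a pole of any order. Indeed, $\rho=1/t$ satisfies (5) and tends to $+\infty$. These are the only properties of $\rho$ used in A1 and in the case $a<0$ of A2.

## References

[1] L. V. Ahlfors, *Cross-ratios and Schwarzian derivatives in $\mathbb R^n$*, in: Complex Analysis, Birkhäuser, Basel, 1988, 1–15.

[2] F. Burstall, U. Hertrich-Jeromin, C. Müller and W. Rossman, *Semi-discrete isothermic surfaces*, Geom. Dedicata **183** (2016), 43–58.

[3] M. Chuaqui and J. Gevirtz, *Simple curves in $\mathbb R^n$ and Ahlfors' Schwarzian derivative*, Proc. Amer. Math. Soc. **132** (2004), 223–230.

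[4] A. Fuchs, *Transformations and singularities of polarized curves*, arXiv:1807.00497. Numbering refers to the version of July 2018.

[5] A. Fuchs, *Transformations and singularities of isothermic surfaces*, Dissertation, Technische Universität Wien, 2018.

[6] A. Fuchs, *Darboux and Calapso transforms of meromorphically isothermic surfaces*, arXiv:1901.05774.

[7] Z. Nehari, *The Schwarzian derivative and schlicht functions*, Bull. Amer. Math. Soc. **55** (1949), 545–551.
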